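\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\A}{{\cal A}}
\begin{document}

\title{Exact Damping Factor of de Haas-van Alphen Oscillations
in a Vortex Lattice at High Landau Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduction of the dHvA amplitude by a perfect Abrikosov lattice is
obtained to all orders in the order parameter $\Delta$, with pairing between
different Landau levels included. The result is exact in the limit of large
Landau index $N$ at fixed $\lambda=\pi^{3/2}(\Delta/\hbar\omega_c)^2/\sqrt N$.
For a Fermi surface with a weak generic anisotropy it is a parameter-free
formula for every harmonic, temperature and damping, and it places the
factor for the fundamental between $\frac89e^{-\lambda}$ and $e^{-\lambda}$.
For an exactly circular Fermi surface we obtain $e^{-\lambda}$ with an
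explicit error bound. The spectrum stays gapless, but the nodal power law
$\Delta^{-2}$ appears only in high harmonics.
\end{abstract}
\maketitle

De Haas-van Alphen (dHvA) oscillations survive well below the upper critical
field in NbSe$_2$, V$_3$Si and Nb$_3$Sn \cite{exp,janssen}. They keep their
normal-state frequency, while the $k$th harmonic is reduced by a factor
$R_k$. This factor carries information about the gap on a single orbit, but
theories disagree on its form \cite{janssen,rmp}. Dukan and
Te\v{s}anovi\'{c} \cite{dt} ascribed the signal to the nodes of the
quasiparticle spectrum. Using the spectrum for pairing within a Landau level
(LL), they found $R_1\sim[\max(T,\Gamma)/\Delta]^2$ with a fitted prefactor,
where $\Gamma$ is the impurity damping. Maki \cite{maki} and Stephen
\cite{stephen} treated the vortices as a random scatterer and found
$R_1=e^{-\lambda}$, with
\begin{equation}
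\lambda=\frac{\pi^{3/2}}{\sqrt N}
\left(\frac{\Delta}{\hbar\omega_c}\right)^2
\label{lambda}
\end{equation}
and $N$ the LL index at the Fermi energy. Numerical solutions for the
periodic lattice suggested instead an exponent linear in $\Delta N^{-1/4}$
\cite{nma}, and showed irregular changes of sign \cite{nm}. Yasui and Kita
\cite{yk} combined numerical work with second-order perturbation theory.
Expansions to order $\Delta^4$ have both supported the $N$ dependence in
(\ref{lambda}) \cite{bruun} and predicted an undamped signal of reversed
sign \cite{zmvw}. The most complete analytic result for the lattice known to
us is the exact quartic term of Zhuravlev and Maniv \cite{zm}.

In this Letter we sum all orders at large $N$. On each cyclotron revolution
the electron-hole spinor is rotated by an SU(2) matrix, which determines the
spectrum. For a generic Fermi surface we find the distribution of this
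rotation over the magnetic Brillouin zone (MBZ), and from it all the $R_k$,
Eq.~(\ref{main}). For the fundamental of a clean sample at $T\to0$ the
answer is
\begin{equation}
R_1=\sum_{p=1}^{\infty}\frac{8p}{(4p^2-1)^2}\,e^{-(2p^2-1)\lambda}
=\frac89e^{-\lambda}+\frac{16}{225}e^{-7\lambda}+\cdots .
\label{fund}
\end{equation}
A second result, the bound (\ref{bound}), needs no genericity and covers the
circular Fermi surface. In both results the vortex lattice is strictly
periodic.

We begin in two dimensions, in units with $\hbar=k_B=\omega_c=\hbar c/eH=1$,
and write the chemical potential as $\mu=N+\frac12+\nu$. As in
Ref.~\cite{dt}, Zeeman splitting is omitted, impurities enter through a
constant $\Gamma\ge0$, and the order parameter is the Abrikosov solution
with a given rms value $\Delta$,
\[
\Delta({\bf r})=\Delta\,(2a^2/\pi)^{1/4}
\sum_s e^{i\pi bs^2+2isay-(x-sa)^2}.
\]
The numbers $a$ and $b$ fix the shape of the lattice and are arbitrary. Let
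$h_n$ be the normalized Hermite functions. In the magnetic Bloch basis
$\sum_s e^{i\pi bs^2/2+iq_xas+i(q_y+sa)y}h_n(x-q_y-sa)$ the state ${\bf q}$
pairs with $-{\bf q}$, and the matrix elements are known exactly \cite{nma}:
\begin{align}
\Delta_{nm}({\bf q})&=(-1)^n\Delta
\left[\frac{(n+m)!}{2^{n+m+1}\,n!\,m!}\right]^{1/2}Z_{n+m-2N}({\bf q}),
\label{matrix}\\
Z_j({\bf q})&=(\sqrt2\,a)^{1/2}\sum_s e^{-i\pi bs^2-2iq_xas}\,
h_{2N+j}\big(\sqrt2\,(q_y+sa)\big).\nonumber
\end{align}
We keep all pairs in a BCS energy shell $|n+m-2N|\le K$, with no restriction
on $n-m$. The band energy may contain an anisotropic term $w(\theta)$, where
$\theta$ is the direction of the momentum and $w$ is smooth, with period
$\pi$ and zero mean. We represent it in the LL basis by its Fourier
coefficients, so that the kinetic energy is
$\xi_{nn'}=(n-N-\nu)\delta_{nn'}+w_{n-n'}$. The circular Fermi surface is
$w=0$. The Bogoliubov-de Gennes Hamiltonian is ${\cal H}_0+{\cal V}$, where
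${\cal H}_0={\rm diag}(\xi,-\xi^*)$ and ${\cal V}$ has the off-diagonal
block (\ref{matrix}).

We now turn to the thermodynamic potential per state in a LL. Apart from
nonoscillating terms it is
\begin{align}
\Omega&=2\sum_{l\ge1}\A_l\cos2\pi l\nu
-T\sum_{|\omega|<K}{\rm Re}\,\big\langle L(i|\omega|+i\Gamma)\big\rangle,
&\A_l&=\frac{T\,e^{-2\pi l\Gamma}}{l\,\sinh(2\pi^2lT)},
\label{omega}\\
L(z)&=-\int_0^1\epsilon\,d\epsilon\,
\Tr({\cal G}_0{\cal V}{\cal G}_\epsilon{\cal V}),
&{\cal G}_\epsilon&=({\cal H}_0+\epsilon{\cal V}-z)^{-1}.
\label{L}
\end{align}
The first sum is the Lifshitz-Kosevich term of the normal metal. The
function $L$ is $\ln\det(1+{\cal G}_0{\cal V})$ written as a
coupling-constant integral, $\omega$ runs over the fermionic Matsubara
frequencies, and $\langle\cdots\rangle$ is the MBZ average. We hold
$\lambda$, $T>0$ and $\Gamma$ fixed, and let first $N\to\infty$ and then
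$K\to\infty$. Unless stated otherwise, inequalities refer to upper limits
taken in this order. We write $g=\Delta^2/\sqrt{4\pi N}=\lambda/2\pi^2$, and
$C$ denotes a constant.

The only property of the $Z_j$ that we need is that they obey Wick's rule
through fourth order. For fixed indices and $N\to\infty$,
\begin{equation}
\langle Z_i\bar Z_j\rangle=\delta_{ij},\qquad
\langle Z_i\bar Z_j\bar Z_{i'}Z_{j'}\rangle\to
\delta_{ij}\delta_{i'j'}+\delta_{ii'}\delta_{jj'} .
\label{wick}
\end{equation}
To prove this, let
$F_{ij}({\bf Q})=\int dx\,e^{-iQ_yx}h_{2N+i}(x+Q_x)h_{2N+j}(x)$. By Poisson
summation the $F_{ij}({\bf Q})$ are the Fourier coefficients of
$Z_i\bar Z_j$ on the MBZ, up to phases independent of $i$ and $j$. Here
${\bf Q}=\sqrt2\,\big(as,\,\pi(s'+bs)/a\big)$, with integers $s$ and $s'$,
runs over a lattice of cell area $2\pi$. Since $F_{ij}(0)=\delta_{ij}$, the
first relation follows. The fourth moment equals
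$\sum_{\bf Q}F_{ij}\bar F_{i'j'}$, and the term ${\bf Q}=0$ is
$\delta_{ij}\delta_{i'j'}$. Plancherel's theorem gives
$\int d^2Q\,F_{ij}\bar F_{i'j'}/2\pi=\delta_{ii'}\delta_{jj'}$. It remains
to show that the sum over ${\bf Q}\ne0$ approaches this integral.

Apart from an angular factor and a phase common to all $i,j$, the function
$F_{ij}$ is a normalized Laguerre function ${\cal L}$ of $Q^2/2$. In terms
of $\rho=Q/4\sqrt N$ it has the following standard properties
\cite{laguerre}. For $\rho\ge1+\eta$, with any fixed $\eta>0$, it is
exponentially small in $N\rho^2$. For smaller $\rho$,
\[
{\cal L}^2\le C(N\rho)^{-1}\big(|1-\rho|+N^{-2/3}\big)^{-1/2}.
\]
Uniformly for $\eta\le\rho\le1-\eta$,
\[
{\cal L}=N^{-1/2}\big[\alpha(\rho)
\sin\big(N\psi(\rho)+\gamma(\rho)\big)+o(1)\big],
\]
where $\alpha$ and $\gamma$ are smooth and independent of $N$, and
$\psi'=8\sqrt{1-\rho^2}$. An annulus of radius $Q$ and unit width holds
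$O(Q)$ lattice points. The regions $0<\rho<\eta$ and $\rho>1-\eta$ therefore
contribute $O(\sqrt\eta)+o(1)$ to both the sum and the integral.

In the remaining region $F_{ij}\bar F_{i'j'}$ consists of a smooth term, for
which the sum is a Riemann sum, and two terms with phases $\pm2N\psi$. The
latter drop out of the integral by the Riemann-Lebesgue lemma. For the sum
we use van der Corput's estimate \cite{titch}: if the third derivative of
the phase is of order $\delta$, then $P$ consecutive terms of unit modulus
add up to $O(P\delta^{1/6}+P^{1/2}\delta^{-1/6})$. Along a lattice row the
third derivative is $N^{-1/2}$ times an analytic function of
${\bf Q}/\sqrt N$. This function is not identically zero, because $\psi$ is
not quadratic, so a neighborhood of its zeros contributes as little as we
please. Elsewhere, by partial summation, each of the $O(\sqrt N)$ rows gives
$N^{-1}O(N^{5/12})$. The total is $O(N^{-1/12})$, and letting $\eta\to0$
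proves (\ref{wick}).

Next we take $N\to\infty$ in the Hamiltonian. Inside the shell, the
coefficient of $(-1)^nZ$ in (\ref{matrix}) is uniformly bounded, and it
tends to $\sqrt g$ at fixed $n-N$ and $m-N$. Assign the function
$(-1)^ne^{i(n-N)\theta}$ to the electron state $n$ and $e^{-i(m-N)\theta}$
to the hole state $m$. The limiting operator acts on a ring,
\begin{equation}
{\cal H}=-i\partial_\theta+(w-\nu)\sigma_z+V\sigma_++\bar V\sigma_-,
\qquad V(\theta)=\sqrt g\sum_{|j|\le K}Z_je^{ij\theta}.
\label{ring}
\end{equation}
To justify its use in (\ref{L}), add decoupled levels with $n<0$. The
pairing and anisotropy terms are then bounded and converge strongly. The
resolvents are Hilbert-Schmidt operators, so they converge in that norm.
Hence $L$ converges, uniformly on bounded sets of the $Z_j$. Also
$\|{\cal G}_\epsilon\|_2\le\|{\cal G}_0\|_2(1+\|{\cal V}\|/{\rm Im}\,z)$,
so at fixed $K$ we have $|L|\le C(1+\sum_j|Z_j|)^3$, uniformly in $\nu$.
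By (\ref{wick}), large $Z_j$ do not affect the MBZ average.

Electron and hole move in the same direction in (\ref{ring}). An
eigenfunction is $e^{iE\theta}$ times a spinor which, in one revolution, is
multiplied by the ordered exponential
\begin{equation}
U={\cal P}\exp\Big\{-i\int_0^{2\pi}
\big[(w-\nu)\sigma_z+V\sigma_++\bar V\sigma_-\big]d\theta\Big\}
\in{\rm SU}(2).
\label{U}
\end{equation}
Similar matrix phases occur in Landau quantization with spin-orbit coupling
\cite{so}. The levels are the zeros of $2\cos2\pi E-\Tr U$, and
\[
L(z)=\ln\frac{2\cos2\pi z-\Tr U}{2\cos2\pi z-2\cos2\pi\nu}.
\]
Indeed, both sides vanish as $z\to i\infty$ and have the second derivative
$\Tr({\cal G}_0^2-{\cal G}_1^2)$. Expanding the logarithm in $e^{2\pi iz}$
and summing over $\omega$, we find that the denominator cancels the normal
term in (\ref{omega}), leaving
\begin{equation}
\Omega=\sum_{l\ge1}\A_l\,\langle\Tr U^l\rangle+o(1).
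\label{trace}
\end{equation}

To evaluate (\ref{trace}) we cut the ring into short arcs. Put
$v=Ve^{i\phi}$ with $\phi=2\int_0^\theta(w-\nu)$. Then
$U=e^{2\pi i\nu\sigma_z}u$, where $u$ is the ordered exponential of
$-i(v\sigma_++\bar v\sigma_-)$. Let $u_I$ be the same exponential over an
arc $I$ obtained by repeatedly halving the ring, and define
\begin{gather*}
X_I=\int_Iv\,d\theta,\qquad
S_I={\rm Im}\iint_{\theta'<\theta\ {\rm in}\ I}
v(\theta)\bar v(\theta')\,d\theta\,d\theta',\\
{\cal E}(X,S)=\exp[-i(X\sigma_++\bar X\sigma_-+S\sigma_z)].
\end{gather*}
The covariance of $V$ is $gD_K(\theta-\theta')$, where
$D_K(\theta)=\sum_{|j|\le K}e^{ij\theta}$. As an operator this is $2\pi g$
times an orthogonal projection, which tends to the identity as
$K\to\infty$. For any function $f$ and kernel $\Phi$, Eq.~(\ref{wick})
therefore gives
\begin{equation}
\Big\langle\Big|\int fv\Big|^4\Big\rangle\le2(2\pi g)^2\|f\|_2^4,\qquad
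{\rm Var}\iint\Phi(\theta,\theta')\,v(\theta)\bar v(\theta')
\le(2\pi g)^2\|\Phi\|_2^2,
\label{moments}
\end{equation}
whatever $\phi$ may be. The mean of $S_I$ is
$g\iint D_K(\theta-\theta')\sin[\phi(\theta)-\phi(\theta')]$. It vanishes as
$K\to\infty$ by the Riemann-Lebesgue lemma. Since
$|D_K(\theta)|\le\pi/|\theta|$ for $|\theta|\le\pi$, it also satisfies, for
every $K$,
\begin{equation}
|\langle S_I\rangle|\le C|I|\ln(1+|I|\max|\phi'|).
\label{mean}
\end{equation}
Thus $r_I=|X_I|+|S_I|^{1/2}$ obeys $\langle r_I^4\rangle\le C|I|^2$ on all
arcs at once, with $C$ depending only on $\lambda$. Here we use
(\ref{mean}) on arcs shorter than $1/\max|\phi'|$, and the limit
$K\to\infty$ on the finitely many others. At fixed $K$ the finite-$N$
corrections are $o(1)|I|^4$, so they do not spoil this uniformity.

If $I$ consists of an earlier half 1 and a later half 2, then $X_I=X_1+X_2$
and $S_I=S_1+S_2+{\rm Im}(X_2\bar X_1)$. This agrees with the
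Baker-Campbell-Hausdorff formula through second order in $r$, so
\[
\|{\cal E}(X_I,S_I)-{\cal E}(X_2,S_2)\,{\cal E}(X_1,S_1)\|\le C(r_1+r_2)^3 .
\]
For $r_1+r_2\ge1$ this inequality follows from unitarity. Errors in a
product of unitary matrices add, so the $p$th halving of $I$ costs at most
$C2^p(2^{-p}|I|)^{3/2}$ on average. The products converge to $u_I$ because
$v$ is smooth. Summing over $p$, as in the theory of rough paths
\cite{lyons}, we get
\begin{equation}
\langle\|u_I-{\cal E}(X_I,S_I)\|\rangle\le C|I|^{3/2}.
\label{sew}
\end{equation}

The $S_I$ can be eliminated. Replace $v$ by its average on each of the
$2\pi/\tau$ arcs of length $\tau$, which we call cells. On an arc of length
$\tau'>\tau$ this leaves $X$ unchanged and lowers $S$ by the sum of the
$S_I$ of its cells. That sum has vanishing mean, and its variance is at most
$C\tau\tau'$ by (\ref{moments}). In particular (\ref{sew}) also holds for
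the averaged $v$. Comparing the two on arcs of length $\tau'\simeq\sqrt\tau$,
we find
\begin{equation}
\Big\langle\Big\|u-\prod_{{\rm cells}\ I}{\cal E}(X_I,0)\Big\|\Big\rangle
\le\frac C{\tau'}\big[\tau'^{\,3/2}+(\tau\tau')^{1/2}\big]\le C\tau^{1/4},
\label{cells}
\end{equation}
where the product is ordered and $C$ does not depend on $w$.

We now specify what is meant by a generic Fermi surface. Let
\begin{equation}
w(\theta)=W\sum_{d\ge1}(c_d\cos2d\theta+c'_d\sin2d\theta).
\label{generic}
\end{equation}
The coefficients are drawn independently from arbitrary probability
densities, narrow enough at large $d$ for $w$ to be smooth. We let
$W\to\infty$ after $N$ and $K$. The anisotropy energy is thus large compared
with $\hbar\omega_c$ and negligible compared with $\mu$. Random shapes were
used in a similar spirit for lattice-point statistics by Sinai and Major
\cite{major}. A constant added to $\phi$ does not change $\Tr U^l$, so we
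include a uniformly distributed one. We claim that, for two independent
points ${\bf q}$ and ${\bf q}'$ of the MBZ and the same $w$, all the cell
variables $X_I({\bf q})$ and $X_I({\bf q}')$ become independent complex
Gaussians of variance $2\pi g\tau$.

To see this, subdivide the cells into a total of $M$ equal arcs, and group
these into antipodal pairs $B$. Add to $\phi$ a step function $\vartheta$
which takes an independent, uniformly distributed value on each $B$. For $f$
and $f'$ constant on cells, the average over $\vartheta$ of
$\exp\{i\,{\rm Re}\int e^{i\vartheta}[fv({\bf q})+f'v({\bf q}')]\}$ is
\[
\prod_BJ_0(|y_B+y'_B|),\qquad
y_B=\int_Bfv({\bf q}),\quad y'_B=\int_Bf'v({\bf q}').
\]
By (\ref{moments}), $\sum_B\langle|y_B|^4\rangle=O(1/M)$, while
$\sum_B|y_B|^2$ has mean $2\pi g\|f\|_2^2$ and variance $O(1/M)$. The same
holds for $y'_B$. Different $y_B$ are uncorrelated as $K\to\infty$, so
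$\sum_By_B\bar y'_B$ has mean square $O(1/M)$. Since
$|J_0(y)-e^{-y^2/4}|\le Cy^4$, the average of the product is
\[
\exp\big[-\tfrac12\pi g(\|f\|_2^2+\|f'\|_2^2)\big]+O(M^{-1/2}),
\]
uniformly in $w$. This is the claimed Gaussian characteristic function.

It remains to remove $\vartheta$. At fixed $M$, replace it by a partial sum
$\tilde\vartheta$ of its Fourier series. This changes each $X_I$ by at most
$\sqrt{2\pi g}\,\|\vartheta-\tilde\vartheta\|_2$ in rms value, which can be
made as small as we please. Up to a constant phase, adding
$\tilde\vartheta$ to $\phi$ is the same as adding
$\frac12\partial_\theta\tilde\vartheta$ to $w$. This shifts finitely many
coefficients in (\ref{generic}) by $O(1/W)$. Translation of a probability
density is continuous in $L^1$, so the shift changes the average of any
bounded quantity by $o(1)$ as $W\to\infty$, uniformly in $N$ and $K$. Taking
$W\to\infty$, then $\tilde\vartheta\to\vartheta$, and then $M\to\infty$
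proves the claim. For a fourfold or sixfold symmetric $w$ one only has to
group the arcs in fours or sixes.

The average of (\ref{trace}) is now elementary. In the spin-$J$
representation the Gaussian mean of ${\cal E}(X_I,0)$ is
$1-2\pi g\tau({\bf J}^2-J_z^2)+O(\tau^2)$. We multiply $2\pi/\tau$ such
factors and let $\tau\to0$, using (\ref{cells}). For the character $\chi_l$
of spin $J=l/2$, with $k=2J_z$, this gives
\begin{equation}
\langle\chi_l(U)\rangle\to\sum_{k=-l,-l+2,\ldots,l}
e^{2\pi ik\nu}\,e^{-\lambda[l(l+2)-k^2]/2}.
\label{char}
\end{equation}
The exponents are those of the subelliptic heat kernel on SU(2) \cite{bb}.
Because ${\bf q}$ and ${\bf q}'$ give independent variables, the variance of
the MBZ average over the shapes (\ref{generic}) tends to zero. Hence
(\ref{char}) holds for an individual Fermi surface, with probability tending
to one. Finally, $\Tr U^l=\chi_l-\chi_{l-2}$ with $\chi_{-1}=0$, and
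(\ref{trace}) becomes
\begin{equation}
\begin{gathered}
\Omega\to{\rm const}+2\sum_{k\ge1}\A_kR_k\cos2\pi k\nu,\\
R_k=e^{-k\lambda}\sum_{m=0}^{\infty}
\frac{\A_{k+2m}-\A_{k+2m+2}}{\A_k}\;e^{-2m(m+k+1)\lambda}.
\end{gathered}
\label{main}
\end{equation}
This is our main result. It contains no adjustable constant and does not
depend on the shape of the vortex lattice.

The weights in (\ref{main}) are positive and add up to one. Thus $R_k$
decreases monotonically with $\lambda$ and never changes sign. Since
$\A_{k+2}/\A_k\le k^2/(k+2)^2$, for all $T$ and $\Gamma$ we have
\begin{equation}
\frac{4(k+1)}{(k+2)^2}\,e^{-k\lambda}\le R_k\le e^{-k\lambda}.
\label{sandwich}
\end{equation}
For $\Gamma=0$ and $T\to0$, $\A_l\propto l^{-2}$ and we obtain (\ref{fund}).
In this case $R_1=1-\frac12\lambda\ln(1/\lambda)+O(\lambda)$ at small
$\lambda$, which no finite order of the expansion in $\Delta$ reproduces.
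At large $\lambda$,
\[
R_1\simeq e^{-\lambda}
\left[1-\frac{e^{-4\pi\Gamma}\sinh(2\pi^2T)}{3\sinh(6\pi^2T)}\right],
\]
so the temperature dependence departs from the Lifshitz-Kosevich form by up
to one part in nine.

The exponential decay occurs although the spectrum has no gap. The density
of states of (\ref{ring}), in units of its zero-field value, is
\begin{equation}
{\cal N}(E)=1+\sum_{l\ge1}\langle\Tr U^l\rangle\cos2\pi lE
=2\sin2\pi E\,\sum_{l\ge0}\langle\chi_l\rangle\sin2\pi(l+1)E .
\label{dos}
\end{equation}
With (\ref{char}) this is analytic in $E$, and so vanishes on no interval.
For $E^2\ll g\ll1$ its average over $\nu$ is $2E^2/g$, which is the nodal
law of Ref.~\cite{dt} with its coefficient determined. For $\lambda\gg1$ it
tends to $2\sin^22\pi E$. The low-energy states are then still present, but
their density no longer depends on $\mu$, so they produce no dHvA signal.

A power law does appear in high harmonics. Suppose that
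$-\partial_k\ln\A_k\ll k\lambda\ll1$. The sum in (\ref{main}) is then cut
off at $m\sim1/k\lambda\ll k$, where the weights are still close to
$-2\partial_k\ln\A_k$. Hence
\begin{equation}
R_k\simeq\frac{1+2\pi^2kT\coth(2\pi^2kT)+2\pi k\Gamma}{k^2\lambda}.
\label{nodal}
\end{equation}
This has the $\Delta^{-2}$ dependence proposed in Ref.~\cite{dt}. However,
it stays finite as $T,\Gamma\to0$, and its range of validity is empty unless
$k\gg1$.

We next consider an arbitrary fixed $w$, including the circular case $w=0$.
Now $\Omega$ need not be periodic in $\nu$. As in an experiment, we define
the amplitude by a Fourier transform over many periods,
\[
\A_kR_k=\int d\nu\,\frac{\kappa/\pi}{\nu^2+\kappa^2}\,
e^{-2\pi ik\nu}\,\Omega(\nu),
\]
with $\kappa\to\infty$ after $N$ and $K$. Let $P_\pm=(1\pm\sigma_z)/2$. The
matrix $\hat U=e^{-2\pi i\nu}U$ is given by (\ref{U}) with $-\nu\sigma_z$
replaced by $2\nu P_-$. It is analytic in $\nu$ and has norm at most one for
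${\rm Im}\,\nu\le0$. The same is true of its factor $\hat U_I$ on each cell.
By Poisson's integral formula, the transform of $\Tr U^l$ for $l\le k$ is
\begin{equation}
e^{-2\pi(k-l)\kappa}\,\Tr\big[\hat U(-i\kappa)^l\big].
\label{poisson}
\end{equation}

For real $\nu$, Eq.~(\ref{sew}) shows that $\hat U_I$ differs from its
expansion to second order in $V$ by at most $C\tau^{3/2}$ on average. Before
the limits are taken, this difference is at most $C\ln(2+|\nu|)$, by
(\ref{moments}) and (\ref{mean}). Poisson's formula therefore carries the
estimate $C\tau^{3/2}$ over to $\nu=-i\kappa$. There a hole travelling
through an angle $\theta$ acquires the factor $e^{-2\kappa\theta}$. By
(\ref{moments}), the first-order terms and the fluctuations of the
second-order terms then vanish as $\kappa\to\infty$. The mean hole-hole
element is $O(e^{-2\kappa\tau})$. The mean second-order electron-electron
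term is $-\pi g\tau$ times the free one, because the integral of $D_K$ over
one side of its peak tends to $\pi$. Thus, on average,
\[
\hat U_I(-i\kappa)\to e^{-i\int_Iw}(1-\pi g\tau)P_++O(\tau^{3/2}).
\]
Multiplying these contractions and letting $\tau\to0$ gives
$\hat U(-i\kappa)\to e^{-\lambda}P_+$. So (\ref{poisson}) tends to zero for
$l<k$ and to $e^{-k\lambda}$ for $l=k$. For $l>k$ we use $|\Tr U^l|\le2$ and
$\A_l/\A_k\le(k/l)e^{-(l-k)\zeta}$, where $\zeta=2\pi^2T+2\pi\Gamma$. Every
limiting value of $R_k$ therefore satisfies
\begin{equation}
\big|R_k-e^{-k\lambda}\big|\le\frac{2k}{k+1}\,\frac1{e^{\zeta}-1}.
\label{bound}
\end{equation}
This establishes the Maki-Stephen factor for the ordered lattice, to all
orders in $\lambda$ and with a controlled error.

For V$_3$Si we take the parameters quoted in Ref.~\cite{dt}: $m^*=1.7m_e$,
$\Gamma=0.36$ meV and $T=1.3$ K. Then $\zeta$ grows from about $3.6$ at
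$18.5$ T to $6.6$ at $10$ T, and the right side of (\ref{bound}) for $k=1$
falls from $0.03$ to $0.0014$. The relative correction to $e^{-\lambda}$ in
(\ref{main}) stays below $3\times10^{-4}$. The factor $8/9$ and the
logarithm call for cleaner samples and lower temperatures, with
$\zeta\lesssim1$.

Finally, in a layered superconductor with interlayer hopping $t$ (fixed in
units of $\hbar\omega_c$), $k_z$ is conserved and only shifts $\nu$ by
$t\cos k_zd$. Averaging (\ref{main}) over $k_z$ multiplies the $k$th
harmonic by $J_0(2\pi kt)$, exactly as in the normal state, so $R_k$ is
unchanged. The same holds in three dimensions within the usual
stationary-phase treatment, with $N$ taken on the extremal orbit. Our
results are asymptotic, and we have not bounded the corrections at finite
$N$. Neither (\ref{main}) nor (\ref{bound}) contains the BCS cutoff, but we
have not proved that the limits $N\to\infty$ and $K\to\infty$ can be
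interchanged. Whether the full formula (\ref{main}) also holds for an
exactly circular Fermi surface remains open.

\end{document}
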